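\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ow}{\mathrm{O}}
\newcommand{\pa}{\partial}
\newcommand{\acou}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Green kernels and ambient Hadamard coefficients]{Green kernels of the GJMS and CR GJMS operators and the Hadamard coefficients of the ambient metric}
\author{Claude}
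\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine to all orders the singularities of the Green kernels of the GJMS operators and of the subcritical CR GJMS operators. In the conformal case the singularity is a Hadamard series built from the geodesic distance and the heat coefficients of the ambient metric. In the CR case it is the integral of the same series along the complexified fiber of Fefferman's circle bundle. In particular, we obtain a formula for the logarithmic singularity in every dimension and subcritical order, which settles the CR half of a conjecture of Ponge. As an application, in dimension $2n+1\geq 5$ the Green kernel of the CR GJMS operator of order $2n-2$ or $2n$ has no logarithmic term if and only if the manifold is spherical. For the other orders we prove such a criterion using the family of all density weights.
\end{abstract}
\maketitle

\section*{Introduction}
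One aim of Fefferman's program~\cite{Fe2} is to describe the singular kernels of conformal and CR geometry as explicitly as the heat kernel of Riemannian geometry. For Green kernels the general shape of the answer was found by Ponge~\cite{Po1}. The logarithmic singularity of the Green kernel of a conformally invariant or CR invariant operator is a local invariant, and below the critical weight it is a linear combination of Weyl invariants. This result does not say which combination occurs, or whether it is nonzero. It was conjectured in~\cite{Po1} that, for the GJMS operators~\cite{GJMS} and their CR analogues~\cite{GG}, the combination is explicitly related to the heat coefficients of the Laplacian.

The conformal half of the conjecture was proved in~\cite{Po2}, following low-dimensional computations of Parker-Rosenberg~\cite{PR}. The proof uses invariant theory to reduce to Ricci-flat metrics, and it gives the value of the logarithmic coefficient on the diagonal. The CR half was left open there and, as far as we know, has remained open. In this paper we prove it, and in both geometries we compute the whole singularity.

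In the conformal case (Theorem~\ref{thm:conf}) the Green kernel of the $k$th GJMS operator is, modulo smooth functions, an explicit series in the squared geodesic distance $\sigma$ and the Hadamard coefficients $U_j$ of the ambient metric. The $U_j$ are the off-diagonal heat coefficients. The first logarithmic term of the series gives back the formula of~\cite{Po2} for these operators. The fractional powers also treated in~\cite{Po2} are not considered here.

In the CR case (Theorem~\ref{thm:CR}) the same series has to be integrated along a complex contour. Let $M$ be strictly pseudoconvex of dimension $2n+1$, and let $W$ be a point of Fefferman's circle bundle over $y\in M$. The function $\vartheta\mapsto U_j(e^{i\vartheta}W,W)$ continues analytically in $t=i\vartheta$ to a function $u_j(t,y)$ on the real axis. For $k=1,\dots,n$ the logarithmic singularity of the Green kernel of the $k$th CR GJMS operator is
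\[
 \gamma(y)=\frac{2}{(4\pi)^{n+1}(k-1)!}\Big(\int_{-\infty}^{\infty}u_{n+1-k}(t,y)\,dt\Big)\,d\nu ,
\]
with the normalizations of Section~\ref{sec:circle}. For the operators of Gover-Graham on densities of weight $(a,b)$ one inserts the factor $e^{(b-a)t}$.

The formula can be evaluated. For $k=n-1$ the integral is $\frac{2}{45}(2\pi^2-15)|S|^2$, where $S$ is the Chern-Moser tensor. This determines a constant left unknown in~\cite{Po1}. It also leads to analogues for Green kernels of Ramadanov's conjecture~\cite{Ra} on the Bergman kernel. If $n\geq2$ and $k=n-1$ or $k=n$, the Green kernel has no logarithmic term exactly when $M$ is spherical (Theorem~\ref{thm:rigid1}). This includes the CR Yamabe operator in dimension~$5$. For every $k\le n$, at a point where $S\neq0$ a logarithmic term is present for all $b-a$ outside a discrete set (Theorem~\ref{thm:rigid2}). We do not prove the sphericity criterion for a single prescribed operator when $k\leq n-2$, and we obtain no such criterion in dimension~$3$.

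The proofs use no invariant theory and have three steps. First, on a metric cone the Hadamard coefficients with base point on the null cone are homogeneous, and they generate harmonic functions of any degree of homogeneity. Second, in the CR case we continue them along the complexified circle and control their growth. Third, since the GJMS operators are restrictions of powers of the ambient Laplacian, they annihilate the resulting series off the pole, up to smooth terms.

The transport equations are Hadamard's~\cite{Ha}. Writing fundamental solutions of sub-Laplacians as contour integrals of powers of a complex action goes back to Beals-Gaveau-Greiner~\cite{BGG}, who treat model operators. Parisini-Skenderis-Withers~\cite{PSW} use the ambient geodesic distance in an ansatz for two-point functions. Finite expansions of GJMS Green functions in normal coordinates appear in~\cite{Mi,MP,GKW}. For the CR Yamabe operator $\gamma$ is a heat coefficient of that operator~\cite{St}, and Nagase~\cite{Na} gives a procedure for computing such coefficients.

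Section~\ref{sec:Green} sets up the expansions and Section~\ref{sec:cones} treats metric cones. Section~\ref{sec:conf} contains the conformal theorem. Sections~\ref{sec:circle} and~\ref{sec:CR} prove the CR theorem, and Section~\ref{sec:rigid} gives the applications to spherical structures.

\section{Green Kernels and their Logarithmic Singularities}\label{sec:Green}
Fix a point $y$ of a manifold $M$. If $M^n$ is Riemannian, we use coordinates $x$ centered at $y$, all of weight $1$, and we set $D=n$. If $M^{2n+1}$ is a strictly pseudoconvex CR manifold, we use coordinates $x=(z,u)\in\C^n\times\R$ centered at $y$ in which the contact hyperplane at $y$ is $du=0$. Then $z$ has weight $1$, $u$ has weight $2$, and $D=2n+2$. Homogeneity in $x$ refers to these weights, and $\Ow_d$ stands for terms of weight $\geq d$. We fix a function $\|x\|$ that is positive, smooth and homogeneous of degree $1$ off the origin.

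\begin{definition}
1) A singular term of degree $d\in\Z$ is a function $G_d=f_d-p_d\log\|x\|$, where $f_d$ is smooth off the origin, $p_d$ is a polynomial, and both are homogeneous of degree $d$.\smallskip

2) We write $G\sim\sum_{d\geq d_0}G_d$ if, for every $l$, the difference $G-\sum_{d\leq N}G_d$ is of class $C^l$ near the origin for all large $N$. The formal power series $\cL=\sum p_d$ is the logarithmic series of $G$.
\end{definition}

By Taylor's formula $G$ determines each $G_d$ up to a polynomial, so it determines $\cL$. For the same reason $\cL$ transforms as a formal power series under changes of coordinates of the above type. If $L$ is a differential operator, the logarithmic series of $LG$ is $L\cL$.

Let $P$ be a differential operator of order $2k$ with a parametrix in the classical calculus, or in the Heisenberg calculus~\cite{BG} in the CR case. Its \emph{Green kernel} $G(x,y)$ is the Schwartz kernel of a parametrix with respect to a smooth measure $d\nu$. If $\cL$ is the logarithmic series of $G(\cdot,y)$, then $\gamma_P(y)=\cL(0)\,d\nu$ is the Green kernel logarithmic singularity of~\cite{Po1}. (There the other variable is frozen, which gives the same value on the diagonal.) We say that $G$ has \emph{no logarithmic term} if $\cL=0$ at every $y$.

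Write the Taylor expansion of $P$ at $y$ as $\sum_{i\geq0}P^i$, where $P^i$ has polynomial coefficients and is homogeneous of degree $i-2k$.

\begin{lemma}\label{lem:recog}
Let $\sum_{d\geq 2k-D}G_d$ be a series of singular terms such that $P^0G_{2k-D}=\delta_y$. Assume that $P\sum G_d$, computed term by term off the origin, is a formal power series. Then $G(\cdot,y)\sim\sum G_d$.
\end{lemma}
\begin{proof}
If $(i,d)\neq(0,2k-D)$, then off the origin $P^iG_d$ is a singular term of degree $>-D$, so it is locally integrable. It is also the value of $P^iG_d$ in the sense of distributions. Indeed, cutting $G_d$ off near the origin at scale $\varepsilon$ produces commutator terms of $L^1$-norm $O(\varepsilon|\log\varepsilon|)$. Therefore, for any $l$, the distribution $P\sum_{d\leq N}G_d-\delta_y$ is $C^l$ near $y$ when $N$ is large. The same then holds for $P\big(G(\cdot,y)-\sum_{d\leq N}G_d\big)$. A parametrix is pseudolocal and loses at most a fixed number of derivatives, and the lemma follows.
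\end{proof}

\section{Hadamard Coefficients on Metric Cones}\label{sec:cones}
Let $\tilde g$ be a pseudo-Riemannian metric in dimension $N$, and set $\Delta=\operatorname{div}\nabla$. Fix a point $W$, and define $\sigma$ near $W$ by $\sigma(\exp_Wv)=\acou vv$. Recall that $\acou{\nabla\sigma}{\nabla\sigma}=4\sigma$. The \emph{Hadamard coefficients} $U_j=U_j(\cdot,W)$ are the unique smooth germs at $W$ such that $U_{-1}=0$, $U_0(W)=1$ and
\begin{equation}\label{eq:Had}
 D_jU_j=\Delta U_{j-1},\qquad D_j:=\tfrac12\acou{\nabla\sigma}{\nabla\,\cdot\,}+\tfrac14\Delta\sigma-\tfrac N2+j .
\end{equation}
Thus $(4\pi\tau)^{-N/2}e^{-\sigma/4\tau}\sum\tau^jU_j$ is the formal heat kernel, and the values $U_j(W,W)$ are the heat invariants of $\tilde g$. Along a geodesic issuing from $W$ we have $D_j=s\frac d{ds}+j+O(s)$, so $D_j$ is injective on smooth germs for $j\geq1$.

We call $\tilde g$ a \emph{cone} if there is a vector field $E$ with $\nabla E=\operatorname{Id}$. The function $\rho=\acou EE$ then satisfies $\nabla\rho=2E$, $E\rho=2\rho$ and $\Delta\rho=2N$. Moreover $E\Delta=\Delta(E-2)$.

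\begin{proposition}\label{prop:cone}
Let $\tilde g$ be a cone, assume that $\rho(W)=0$, and set $\varphi=\sigma-\rho$. Then $E\varphi=\varphi$ and $EU_j=-jU_j$, and we have
\begin{equation}\label{eq:transport}
 \acou{\nabla\varphi}{\nabla\varphi}=0,\qquad
 \tfrac12\acou{\nabla\varphi}{\nabla U_j}+\tfrac14(\Delta\varphi)U_j=\Delta U_{j-1}.
\end{equation}
\end{proposition}
\begin{proof}
Along $c(s)=\exp_W(sv)$ the vector field $E-s\dot c$ is parallel, and $\nabla\sigma=2\dot c$ at $c(1)$. At $c(1)$ we therefore have $\rho=2\acou{E(W)}v+\sigma$ and $E\sigma=2\acou{E(W)}v+2\sigma$. Thus $E\sigma=\rho+\sigma$, that is, $E\varphi=\varphi$. Expanding $\acou{\nabla\sigma}{\nabla\sigma}=4\sigma$ now gives the first equation in~\eqref{eq:transport}.

Set $\mathcal T=\frac12\acou{\nabla\varphi}{\nabla\,\cdot\,}+\frac14\Delta\varphi$. Then $D_j=E+j+\mathcal T$ and $E\mathcal T=\mathcal T(E-1)$. Applying $E+j+1$ to~\eqref{eq:Had} gives
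\[
 D_{j+1}(E+j)U_j=\Delta(E+j-1)U_{j-1}.
\]
Since $D_{j+1}$ is injective, $(E+j)U_j=0$ by induction. Then~\eqref{eq:Had} reduces to $\mathcal TU_j=\Delta U_{j-1}$.
\end{proof}

For $\Re s>0$ define
\[
 F_\nu(s)=\Gamma(-\nu)s^\nu\quad(\nu\notin\N_0),\qquad
 F_l(s)=\frac{(-s)^l}{l!}\Big(\sum_{i=1}^l\frac1i-\log s\Big)\quad(l\in\N_0).
\]
In all cases $F_\nu'=-F_{\nu-1}$. By~\eqref{eq:transport}, for any $w$ we have, where $\varphi>0$,
\begin{equation}\label{eq:telescope}
 \Delta\sum_{j=0}^JU_jF_{j-w}(\varphi/4)=F_{J-w}(\varphi/4)\,\Delta U_J .
\end{equation}
No curvature assumption has been made.

\section{Green Kernels of the GJMS Operators}\label{sec:conf}
Let $(M^n,g)$ be a Riemannian manifold, $n\geq 3$. Let
$\tilde g=2\varrho\,d\tau^2+2\tau\,d\tau\,d\varrho+\tau^2g_\varrho$
be an ambient metric in normal form~\cite{FG}, where $g_\varrho$ is any smooth family having the jets prescribed by Fefferman-Graham. This is a cone with $E=\tau\pa_\tau$ and $\rho=2\varrho\tau^2$.

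Let $k\geq1$, with $k\leq \frac n2$ if $n$ is even, and set $w=\frac n2-k$. The GJMS operator~\cite{GJMS} is
\[
 P_kf=(-\Delta)^k(\tau^{-w}\tilde f)\big|_{\tau=1,\ \varrho=0}.
\]
It does not depend on the extension $\tilde f(x,\varrho)$ of $f$, and its principal symbol is $|\xi|_g^{2k}$. We take $W=(1,y,0)$ and write $\sigma(x,y)$ and $U_j(x,y)$ for the values of $\sigma$ and $U_j$ at $(1,x,0)$.

\begin{theorem}\label{thm:conf}
With respect to the Riemannian measure, the Green kernel of $P_k$ satisfies
\begin{equation}\label{eq:conf}
 G(x,y)\sim\frac{1}{(4\pi)^{n/2}(k-1)!}\sum_{j\geq0}U_j(x,y)\,F_{j-w}\Big(\frac{\sigma(x,y)}4\Big).
\end{equation}
If $n$ is odd there is no logarithmic term. If $n$ is even the logarithmic series is
\[
 \cL=\frac{2}{(4\pi)^{n/2}(k-1)!}\sum_{l\geq0}\frac{1}{l!}\,U_{w+l}(x,y)\Big(\!-\frac{\sigma(x,y)}4\Big)^l .
\]
\end{theorem}
\begin{proof}
Use coordinates that are orthonormal at $y$. Then $\sigma(x,y)=|x|^2+\Ow_3$. By Taylor's formula the $j$th summand of~\eqref{eq:conf} is a series of singular terms of degrees $\geq2(j-w)$, and the logarithmic series of the sum is the one stated. The first term is $(4\pi)^{-n/2}F_{-w}(|x|^2/4)/(k-1)!$, which is the standard fundamental solution of the $k$th power of the positive Laplacian on $\R^n$.

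Let $H_J$ be the sum on the left of~\eqref{eq:telescope}, and let $G_J$ be its restriction to $\tau=1$. By the homogeneity of $\varphi$ and $U_j$ we have $H_J=\tau^{-w}(G_J-V_J\log\tau)$, where $V_J(x,\varrho)$ is smooth near $(y,0)$. Apply $\Delta^{k-1}$ to~\eqref{eq:telescope} and restrict to $\tau=1$, $\varrho=0$, where $\varphi=\sigma$. We find that, off $y$, the function $P_k(G_J|_{\varrho=0})$ is the sum of a smooth function and of a series of singular terms of degrees $\geq2(J-w-2k+2)$. Since $J$ is arbitrary, Lemma~\ref{lem:recog} applies.
\end{proof}

\begin{remark}
At $x=y$ we get $\cL(0)=2(4\pi)^{-n/2}U_w(W,W)/(k-1)!$, which is the formula of~\cite{Po2}. In even dimension the individual terms of~\eqref{eq:conf} may depend on the choice of $g_\varrho$, but the theorem shows that the singularity of their sum does not.
\end{remark}

\begin{remark}\label{rem:L}
Let $Q$ be a parametrix for $P_k$ and let $L$ be a differential operator. The logarithmic singularity of the Schwartz kernel of $LQ$ is $(L\cL)(0)\,d\nu$. This computes the invariants attached to the non-elliptic operators of~\cite[\S2]{Po1} in every weight, including those above the critical weight. The same remark applies to Theorem~\ref{thm:CR} below.
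\end{remark}

\section{Continuation along the Fefferman Circle}\label{sec:circle}
\subsection{The ambient metric and the operators}
Let $M^{2n+1}$ be a strictly pseudoconvex CR manifold. Our expansions involve only the Taylor series of the structure at $y$, and this series is that of a real hypersurface. So we assume that $M\subset\C^{n+1}$.

Choose holomorphic coordinates $(z,\omega)\in\C^n\times\C$ centered at $y$ in which $M$ is given by $2\Re\omega=|z|^2+\Ow_3$, where $\omega$ has weight $2$. On $M$ we use the coordinates $z$ and $u=\Im\omega$. By Fefferman~\cite{Fe1} there is a defining function $r$ such that
\[
 r=r_2+\Ow_3,\qquad r_2=|z|^2-2\Re\omega,\qquad
 J(r):=-\det\begin{pmatrix}r&r_{\bar j}\\ r_i&r_{i\bar j}\end{pmatrix}=1+O(r^{n+2}).
\]
Adding a variable $z_0\in\C^*$, we set $\rho=|z_0|^2r$. The ambient metric is $\tilde g(v,v)=\rho_{I\bar J}v^I\bar v^J$. It is a cone with $E=z_0\pa_{z_0}+\bar z_0\pa_{\bar z_0}$ and $\acou EE=\rho$, and $\Delta=4\rho^{I\bar J}\pa_I\pa_{\bar J}$. We use the contact form $\theta=\Im\pa r|_M$ and the measure $d\nu=|\theta\wedge d\theta^n|/(2^nn!)$. At $y$ this is the Lebesgue measure $dz\,du$. Other contact forms are handled by conformal covariance.

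Let $1\leq k\leq n$, and let $a,b\in\C$ satisfy $a+b=k-n-1$. We set
\[
 w=n+1-k,\qquad \mu=b-a .
\]
The operator of Gover-Graham~\cite{GG} is
\begin{equation}\label{eq:Pab}
 P_{a,b}f=(-\Delta)^k(z_0^a\bar z_0^b\tilde f)\big|_{z_0=1,\ r=0}.
\end{equation}
It does not depend on the extension $\tilde f$ of $f$, and it is CR invariant on densities of weight $(a,b)$. The CR GJMS operator is the case $\mu=0$. In~\cite{GG} one takes $\mu\in\Z$, so that the densities are globally defined. Our questions are local and $P_{a,b}$ is polynomial in $\mu$, so we allow any $\mu\in\C$.

The leading term $P^0_{a,b}$ at $y$ is the operator defined by $r_2$ on the Heisenberg group $\{r_2=0\}$. By~\cite{Gr} (see also~\cite[Thm.~1.1]{Ta}),
\begin{equation}\label{eq:factor}
 P^0_{a,b}=\prod_{j=0}^{k-1}2\big(\Delta_b+i(\mu+k-1-2j)T\big),
\end{equation}
where $\Delta_b$ is the nonnegative sub-Laplacian and $T$ is the Reeb field. Thus our operators have leading part $(2\Delta_b)^k$ when $\mu=0$, and the transpose of $P^0_{a,b}$ is $P^0_{b,a}$. The principal symbol of $\Delta_b+i\lambda T$ is invertible in the Heisenberg calculus if and only if $\pm\lambda\notin n+2\N_0$ (see~\cite{FS,BG}). Hence $P_{a,b}$ has a parametrix when $\pm\mu\notin w+2\N_0$, that is, when $a,b\notin\N_0$. We always make this assumption.

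\subsection{Continuation of the Hadamard coefficients}
Let $W$ be the point $z_0=1$, $(z,\omega)=0$. Set $Z=z_0z$ and $\Omega=z_0\omega$. The potential $\rho_2=|z_0|^2r_2=|Z|^2-2\Re(z_0\bar\Omega)$ defines a flat metric with linear coordinates $(z_0,Z,\Omega)$. Its Laplacian is $4\square$, where
\[
 \square=\Lambda-\pa_{z_0}\pa_{\bar\Omega}-\pa_{\bar z_0}\pa_\Omega,\qquad
 \Lambda=\sum\pa_{Z^\alpha}\pa_{\bar Z^\alpha}.
\]
For this metric the function $\varphi$ is $\varphi_2=\Omega+\bar\Omega$, and $U_j=0$ for $j\geq1$.

Let $\delta_\varepsilon(z_0,z,\omega)=(z_0,\varepsilon z,\varepsilon^2\omega)$. The metrics $\varepsilon^{-2}\delta_\varepsilon^*\tilde g$ depend smoothly on $\varepsilon$ and equal the flat metric at $\varepsilon=0$. It follows that $\varphi=\varphi_2+\Ow_3$. It also follows that $\Delta$ and $\acou{\nabla\cdot}{\nabla\cdot}$ are their flat counterparts, which lower weights by $2$, plus terms of higher weight.

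Write $z_0=|z_0|e^t$, with $t$ imaginary and small. By Proposition~\ref{prop:cone},
\[
 \varphi=|z_0|\,\Phi(t,z,\omega),\qquad U_j=|z_0|^{-j}u_j(t,z,\omega).
\]
We regard $\Phi$ and $u_j$ as formal power series in $(z,\omega,\bar z,\bar\omega)$ whose coefficients are functions of $t$. The constant term of $u_j$ is denoted by $u_j(t,y)$. We have $\Phi=\Phi_2+\Ow_3$ with $\Phi_2=e^t\omega+e^{-t}\bar\omega$.

\begin{definition}
For $\lambda\in\Z$, the space $\cA_\lambda$ consists of the holomorphic functions on the strip $|\Im t|<\pi$ which, on each half-strip $\pm\Re t>0$, are finite sums $e^{\pm\lambda t}\sum_it^ih_i^\pm(e^{\mp2t})$ with $h_i^\pm$ holomorphic in the unit disk.
\end{definition}

Observe that $\cA_\lambda\cA_{\lambda'}\subset\cA_{\lambda+\lambda'}$, $\pa_t\cA_\lambda\subset\cA_\lambda$ and $e^{\pm t}\in\cA_1$.

\begin{proposition}\label{prop:cont}
The coefficients of $\Phi$ extend to elements of $\cA_1$, and those of $u_j$ extend to elements of $\cA_{-j}$.
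\end{proposition}
\begin{proof}
In the coordinates $(\log|z_0|,t,z,\omega)$ the coefficients of $|z_0|^2\Delta$ and $|z_0|^2\acou{\nabla\cdot}{\nabla\cdot}$ depend only on $(z,\omega)$. For the flat metric, $\frac12\acou{\nabla\varphi_2}{\nabla\,\cdot\,}=-\pa_{z_0}-\pa_{\bar z_0}$ in the linear coordinates. Let $\mathfrak m$ be a monomial of ordinary degree $p$ in $(z,\omega)$ and $q$ in $(\bar z,\bar\omega)$. This vector field maps $|z_0|^\lambda f(t)\mathfrak m$ to $|z_0|^{\lambda-1}(Lf)\mathfrak m$, where
\begin{equation}\label{eq:L}
 Lf=\sinh t\,f'+\big(m\cosh t+(q-p)\sinh t\big)f,\qquad m=p+q-\lambda .
\end{equation}
If $m\geq1$ and $h\in\cA_{\lambda+1}$, the only solution of $Lf=h$ that is bounded near $t=0$ is
\[
 f(t)=(\sinh t)^{-m}e^{(p-q)t}\int_0^t(\sinh s)^{m-1}e^{(q-p)s}h(s)\,ds .
\]
It is holomorphic in the strip. For $\Re s>0$ the integrand has the form $e^{2qs}\sum s^ih_i(e^{-2s})$, and so do all its primitives, because $q\in\N_0$. Hence $f=e^{(\lambda-2q)t}\sum t^i\tilde h_i(e^{-2t})$ for $\Re t>0$. The other half-strip is treated in the same way, with $p$ in place of $q$. Thus $f\in\cA_\lambda$.

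Now take the part of weight $d\geq3$ of the first equation in~\eqref{eq:transport}. For each coefficient $f$ of $\Phi$ of weight $d$ it gives an equation $Lf=h$ with $\lambda=1$. Here $p+q\geq2$, so $m\geq1$. The function $h$ is a quadratic expression in the coefficients of lower weight and their derivatives. By induction $h\in\cA_2$, so $f\in\cA_1$.

Next, $\Delta\varphi=\Ow_1$ since $\square\varphi_2=0$. So the second equation in~\eqref{eq:transport} gives, for each coefficient $f$ of $u_j$, an equation $Lf=h$ with $\lambda=-j$. The function $h$ is linear in the coefficients of $u_{j-1}$ and in the products of coefficients of $\Phi$ with lower weight coefficients of $u_j$, together with derivatives. By induction on $j$ and on the weight, $h\in\cA_{1-j}$. We have $m\geq1$ except for the constant term of $u_0$. That term satisfies $f'=0$, so it equals $1$.
\end{proof}

The equations~\eqref{eq:transport} continue to hold, coefficient by coefficient, in the whole strip.

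\section{Green Kernels of the CR GJMS Operators}\label{sec:CR}
Consider the series
\[
 H(t)=\sum_{j\geq0}u_jF_{j-w}(\Phi/4),\qquad v(t)=\sum_{l\geq0}\frac1{l!}u_{w+l}(-\Phi/4)^l .
\]
The second one is a formal power series with coefficients in $\cA_{-w}$. In the first one we expand
\[
 F_\nu(\Phi/4)=\sum_{i\geq0}\frac1{i!}\Big(\frac{\Phi_2-\Phi}4\Big)^iF_{\nu-i}(\Phi_2/4).
\]
By Proposition~\ref{prop:cont}, $H$ is then a sum of terms
\begin{equation}\label{eq:term}
 \mathfrak m\,c(t)\,F_l(\Phi_2/4),\qquad \mathfrak m\text{ a monomial},\quad l\in\Z,\quad c\in\cA_{-w-l}.
\end{equation}
The degree of such a term is the weight of $\mathfrak m$ plus $2l$. A term coming from the indices $(j,i)$ has degree $\geq2(j-w)+i$, so there are finitely many terms of each degree.

If $\omega=|\omega|e^{i\vartheta}$ with $|\vartheta|<\pi$, then $\Phi_2=2|\omega|\cosh(t+i\vartheta)$ is positive on the line $\R-i\vartheta$. We integrate~\eqref{eq:term} against $e^{\mu t}dt$ along this line. At the two ends~\eqref{eq:term} has the form $e^{\mp wt}\sum t^ih_i^\pm(e^{\mp2t})$, with $h_i^\pm$ holomorphic near $0$. Hence the integral converges for $|\Re\mu|<w$, and it extends meromorphically in $\mu$ with poles only in $\pm(w+2\N_0)$. All such integrals are understood in this sense. By Cauchy's theorem the line may be kept fixed when $\omega$ varies slightly, so we may differentiate under the integral sign.

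Each term of the integrated series has the form $f-p\log|\omega|$, where $f$ is smooth and homogeneous on $\{\omega\notin(-\infty,0]\}$ and $p$ is a homogeneous polynomial. The sum of the polynomials $p$ is
\[
 V=\int_\R e^{\mu t}v(t)\,dt .
\]
We restrict to $M$ by substituting $\Re\omega=\frac12|z|^2+\Ow_3$ and applying Taylor's formula. This gives a series of singular terms. Its logarithmic series is $2V|_M$, since $\omega$ has weight~$2$.

\begin{theorem}\label{thm:CR}
Let $1\leq k\leq n$ and $a+b=-w=k-n-1$, with $a,b\notin\N_0$. Set $\mu=b-a$ and $C=(4\pi)^{-(n+1)}/(k-1)!$. The Green kernel of $P_{a,b}$ satisfies
\begin{equation}\label{eq:CR}
 G(\cdot,y)\sim C\sum_{j\geq0}\int_{\R-i\arg\omega}e^{\mu t}\,u_j\,F_{j-w}(\Phi/4)\,dt\,\Big|_M .
\end{equation}
Its logarithmic series is $2CV|_M$. In particular,
\begin{equation}\label{eq:gamma}
 \gamma_{P_{a,b}}(y)=2C\Big(\int_{-\infty}^\infty e^{\mu t}u_w(t,y)\,dt\Big)d\nu .
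\end{equation}
\end{theorem}
\begin{proof}
We check the two hypotheses of Lemma~\ref{lem:recog}. Both amount to identities that are meromorphic in $\mu$, so we may assume $|\Re\mu|<w$. This means that $\Re a<0$ and $\Re b<0$.

Set $K=\int e^{\mu t}H(t)\,dt$. We have $\sum U_jF_{j-w}(\varphi/4)=|z_0|^{-w}(H-v\log|z_0|)$. The identity~\eqref{eq:telescope} follows algebraically from~\eqref{eq:transport}, and the degree of its right-hand side tends to infinity with $J$. Hence, term by term,
\[
 \Delta\big(|z_0|^{-w}(H-v\log|z_0|)\big)=0 .
\]
The coefficients of $\Delta$ do not depend on $t$. We multiply by $e^{\mu t}$ and integrate by parts, which replaces $\pa_t$ by $-\mu$. Since $|z_0|^{-w}e^{-\mu t}=z_0^a\bar z_0^b$, we obtain
\[
 \Delta\big(z_0^a\bar z_0^b(K-V\log|z_0|)\big)=0 .
\]
As $V$ is a formal power series, so is $\Delta^k(z_0^a\bar z_0^bK)|_{z_0=1}$. Now~\eqref{eq:Pab} is an identity of differential operators modulo $r$, so it applies term by term. Therefore $P_{a,b}(K|_M)$ is a formal power series.

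It remains to treat the first term. By Euler's beta integral it is
\[
 C\,\Gamma(w)4^w\int e^{\mu t}\Phi_2^{-w}dt=\tfrac12C\,4^w\,\Gamma(-a)\Gamma(-b)\,\omega^a\bar\omega^b,\qquad \omega=\tfrac12|z|^2+iu .
\]
Since $\square(\Omega^a\bar\Omega^b)=0$, the distribution $P^0_{a,b}(\omega^a\bar\omega^b)$ is supported at the origin. It is homogeneous of degree $-D$, so it equals $c_0\delta_y$ for some constant $c_0$.

To find $c_0$ we use the Schwartz function $f=\int\psi(\lambda)e^{-\lambda\omega}d\lambda$, where $\psi\in C_c^\infty(0,\infty)$. From $\square(z_0^b\bar z_0^ae^{-\lambda\omega})=a\lambda z_0^{b-1}\bar z_0^{a-1}e^{-\lambda\omega}$ we get
\[
 P^0_{b,a}e^{-\lambda\omega}=(4\lambda)^k\frac{\Gamma(k-a)}{\Gamma(-a)}e^{-\lambda\omega}.
\]
Write $\Gamma(-a)\omega^a=\int_0^\infty\xi^{-a-1}e^{-\xi\omega}d\xi$, and likewise for $\bar\omega^b$. Fourier inversion in $u$ and a Gaussian integral in $z$ give
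\begin{align*}
 \int\omega^a\bar\omega^bf\,dz\,du
 &=\frac{2\pi^{n+1}}{\Gamma(-a)\Gamma(-b)}\iint\psi(\lambda)\,\xi^{-a-1}(\xi+\lambda)^{-b-1-n}\,d\xi\,d\lambda\\
 &=\frac{2\pi^{n+1}\Gamma(k)}{\Gamma(-b)\Gamma(k-a)}\int\psi(\lambda)\lambda^{-k}d\lambda .
\end{align*}
Apply this with $P^0_{b,a}f$ in place of $f$. As $f(0)=\int\psi$, we get $c_0=2\cdot4^k\pi^{n+1}\Gamma(k)/(\Gamma(-a)\Gamma(-b))$. Since $k+w=n+1$, the operator $P^0_{a,b}$ maps the first term to $\delta_y$.
\end{proof}

\section{Logarithmic Singularities and Spherical CR Structures}\label{sec:rigid}
In this section $n\geq2$. By Chern-Moser~\cite{CM} we can choose the coordinates so that $M$ is given by
\[
 2\Re\omega=|z|^2+A(z)+\Ow_5,\qquad A=\tfrac14\sum S_{\alpha\bar\beta\gamma\bar\delta}\,z^\alpha\bar z^\beta z^\gamma\bar z^\delta .
\]
Here $S$ is symmetric in $\alpha,\gamma$ and in $\bar\beta,\bar\delta$, and it is trace-free. Up to sign it is the Chern-Moser tensor at $y$. We set $|S|^2=\sum|S_{\alpha\bar\beta\gamma\bar\delta}|^2$. The manifold is spherical if and only if $S$ vanishes at every point~\cite{CM}. In that case we can take $r=r_2$. Then $v=0$, so by Theorem~\ref{thm:CR} none of our Green kernels has a logarithmic term.

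\subsection{An evolution equation}
The defining function $r'=r_2+A+\Ow_5$ satisfies $J(r')=1+\Ow_3$, because $S$ is trace-free. Fefferman's iteration therefore multiplies it by factors of the form $1+\Ow_3$, and so $r=r_2+A+\Ow_5$.

We now take $t$ real, so that $z_0$ and $\zeta_0:=\bar z_0$ become independent positive variables. We use the formal variables $Z,\bar Z,\Omega,\bar\Omega$, and we set
\[
 z_0=s+\eta,\qquad \zeta_0=s-\eta,\qquad \kappa=(z_0\zeta_0)^{-1},\qquad I=\int_s^\infty\kappa^2\,ds' .
\]
Thus $\pa_s=\pa_{z_0}+\pa_{\zeta_0}$. From now on $A=A(Z)$, subscripts $\alpha,\bar\beta$ on $A$ denote derivatives, and
\[
 A_1=\sum A_\alpha A_{\bar\alpha},\qquad A_2=\sum A_{\alpha\bar\beta}A_{\beta\bar\alpha}.
\]
The expansion of $\rho$ by weights is $\rho_2+\rho_4+\rho_5+\rho_6+\cdots$, with $\rho_4=\kappa A$. The flat metric pairs $z_0$ with $\bar\Omega$, and $\rho_4$ does not depend on $\Omega,\bar\Omega$. So the part of weight $4$ of the equation $\log J(r)=O(r^{n+2})$ reads
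\begin{equation}\label{eq:MA}
 \square\rho_6=\tfrac12\kappa^2A_2 .
\end{equation}

If a term has weight $d$ and is homogeneous of degree $\lambda$ with respect to $E$, we say that it has \emph{order} $d-2\lambda$. Decompose by order the series
\[
 \chi=e^{-(\varphi-\varphi_2)/4}\sum_{j\geq0}U_j=\sum_{e\geq0}\chi_e .
\]
Each $\chi_e$ is a polynomial in $Z,\bar Z,\Omega,\bar\Omega$, and $\chi_0=1$. For $d\leq2$, the part of weight $d$ of $\chi_{2j+d}$ is the part of weight $d$ of $U_j$.

By~\eqref{eq:transport} we have $\Delta(e^{-\varphi_2/4}\chi)=0$. Conjugation by $e^{-\varphi_2/4}$ replaces $\pa_\Omega$ and $\pa_{\bar\Omega}$ by $\pa_\Omega-\frac14$ and $\pa_{\bar\Omega}-\frac14$. Expanding the inverse of $(\rho_{I\bar J})$ in a Neumann series, we obtain
\begin{equation}\label{eq:evol}
 (\pa_s+4\square)\chi_e=\Sigma_e:=\sum_{e'\geq2}R_{e'}\chi_{e-e'} .
\end{equation}
The $R_{e'}$ are differential operators whose coefficients are polynomials in $Z,\bar Z,\Omega,\bar\Omega,z_0^{\pm1},\zeta_0^{\pm1}$. On functions that do not depend on $\Omega,\bar\Omega$ we have, with summation over $\alpha$ and $\beta$,
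\begin{gather}
 R_2=4\kappa A_{\alpha\bar\beta}\pa_{\bar\alpha}\pa_\beta-\kappa\big(z_0^{-1}A_{\bar\beta}\pa_\beta+\zeta_0^{-1}A_\alpha\pa_{\bar\alpha}\big)+\tfrac14\kappa^2A,\label{eq:R2}\\
 R_41=\tfrac14\pa_{z_0}\pa_{\zeta_0}\rho_6-\tfrac14\kappa^3A_1 .\notag
\end{gather}

Let $e>0$. The coefficients of $\chi_e$ are homogeneous in $(z_0,\zeta_0)$ of degree $\leq-e/2$, and they are regular at $t=0$. So they tend to $0$ as $s\to\infty$ with $\eta$ fixed. Since $\square$ lowers the degree of polynomials, \eqref{eq:evol} has only one polynomial solution with this property, namely
\begin{equation}\label{eq:Duhamel}
 \chi_e(s)=-\int_0^\infty\big(e^{4\xi\square}\Sigma_e\big)(s+\xi)\,d\xi .
\end{equation}
The exponential is a finite sum. The integral converges because the coefficients of $\square^m\Sigma_e$ have degree $\leq-e/2-1-m$.

\subsection{The operators of order $2n-2$ and $2n$}
\begin{proposition}\label{prop:u2}
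We have $u_1(t,y)=0$ and
\[
 u_2(t,y)=\frac{|S|^2}6\Big(\frac1{\sinh^2t}-\frac3{\sinh^4t}+\frac{3t^2}{\sinh^6t}\Big).
\]
Moreover, the part of weight $2$ of $u_1$ does not involve $\omega,\bar\omega$, and at the origin
\begin{equation}\label{eq:u1}
 \sum\pa_{z^\alpha}\pa_{\bar z^\alpha}u_1=\tfrac14\big(2\cosh t\,u_2+\sinh t\,\pa_tu_2\big).
\end{equation}
\end{proposition}
\begin{proof}
Since $\Lambda A=0$, formula~\eqref{eq:Duhamel} gives $\chi_1=0$ and $\chi_2=-\frac14IA$. In particular $u_1(t,y)=0$. Let a prime denote $\pa_s$, so that $\kappa'=-\kappa(z_0^{-1}+\zeta_0^{-1})$. Then
\[
 \Sigma_4=\tfrac14\pa_{z_0}\pa_{\zeta_0}\rho_6-\tfrac14(\kappa^3+I\kappa')A_1-I\kappa A_2-\tfrac1{16}I\kappa^2A^2 .
\]
By~\eqref{eq:MA}, $\square$ maps the first term to $\frac12\kappa^3A_2$. So $\square^m\Sigma_4$ does not involve $\Omega,\bar\Omega$ for $m\geq1$. As $\Sigma_4=\Ow_4$, the part of weight $2$ of $\chi_4$ does not involve them either. Equation~\eqref{eq:evol} at the origin then says that $4\Lambda U_1=-\pa_sU_2$. This is~\eqref{eq:u1}, by~\eqref{eq:L}.

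If $\mathsf T$ is a trace-free symmetric tensor and $f=\frac1{p!q!}\mathsf TZ^p\bar Z^q$, then $\Lambda^{p+q}|f|^2=\frac{(p+q)!}{p!q!}|\mathsf T|^2$. Hence
\[
 \Lambda^2A_2=2|S|^2,\qquad \Lambda^3A_1=3|S|^2,\qquad \Lambda^4A^2=6|S|^2 .
\]
By~\eqref{eq:Duhamel}, at the origin we have $U_2=Y|S|^2$, where
\[
 Y(s)=\int_0^\infty\Big(-\tfrac83\xi^3\kappa^3+8\xi^3I\kappa'+16\xi^2I\kappa+4\xi^4I\kappa^2\Big)d\xi ,
\]
with $\kappa$, $\kappa'$ and $I$ evaluated at $s+\xi$. Using $I'=-\kappa^2$ we get $Y''''=16\kappa^3+16I\kappa'+48I^2$.

By homogeneity we may take $\eta=1$. Then $s=\coth t$, $\kappa=(s^2-1)^{-1}=\sinh^2t$, $t'=-\kappa$ and $I=\frac12(s\kappa-t)$. Thus
\[
 Y''''=12t^2+(16\kappa^2-24\kappa)st+12\kappa-4\kappa^2 .
\]
The function $\frac16\big(1-3(s^2-1)+3t^2(s^2-1)^2\big)$ has the same fourth derivative, and like $Y$ it tends to $0$ as $s\to\infty$. So it equals $Y$. Finally $u_2=\kappa^{-1}U_2$, which gives the formula.
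\end{proof}

Define $c(\mu)$ by $\int e^{\mu t}u_2(t,y)\,dt=c(\mu)|S|^2$. To compute it, move the contour to $\R+\frac{i\pi}2$, and let $J_m(\mu)$ be the integral of $e^{\mu t}\sinh^{-2m}t$ along this line. Then $c=\frac16(J_1-3J_2+3J_3'')$. We have $J_1=-\pi\mu(\cot\frac{\pi\mu}2+i)$, and two integrations by parts give $2m(2m+1)J_{m+1}=(\mu^2-4m^2)J_m$. The terms containing $i$ cancel. Setting $\beta(\mu)=-\pi\mu\cot\frac{\pi\mu}2$, we are left with
\[
 c(\mu)=\tfrac1{12}(6-\mu^2)\beta+\tfrac1{240}\big((\mu^2-4)(\mu^2-16)\beta\big)'' .
\]
In particular,
\begin{equation}\label{eq:c}
 c(0)=\frac{2(2\pi^2-15)}{45},\qquad c(\mu)=\frac{\pi^2}{240}(5\mu^4-60\mu^2+64)\quad\text{for odd }\mu .
\end{equation}

\begin{theorem}\label{thm:rigid1}
Let $n\geq2$ and $a,b\notin\N_0$.\smallskip

1) For $k=n-1$ we have
\[
 \gamma_{P_{a,b}}=\frac{2\,c(b-a)}{(4\pi)^{n+1}(n-2)!}\,|S|^2\,d\nu .
\]

2) Let $k=n-1$ or $k=n$, and let $b-a\in\Z$. Then the Green kernel of $P_{a,b}$ has no logarithmic term if and only if $M$ is spherical.
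\end{theorem}
\begin{proof}
The first part is~\eqref{eq:gamma} with $w=2$. For the second part we have to show that $V|_M\neq0$ when $S\neq0$.

If $k=n-1$, the allowed integers $\mu$ are $0$ and the odd ones. For these $c(\mu)\neq0$ by~\eqref{eq:c}.

If $k=n$, then $w=1$ and the allowed integers $\mu$ are the even ones. We have $v=u_1-\frac14u_2\Phi_2+\Ow_3$, and $\Phi_2|_M=|z|^2\cosh t+2iu\sinh t+\Ow_3$. By Proposition~\ref{prop:u2}, at the origin
\[
 \pa_u(v|_M)=-\tfrac i2\sinh t\,u_2,\qquad
 \sum\pa_{z^\alpha}\pa_{\bar z^\alpha}(v|_M)=\tfrac14\big((2-n)\cosh t\,u_2+\sinh t\,\pa_tu_2\big).
\]
For even $\mu\neq0$, the first formula and~\eqref{eq:c} give
\[
 \pa_u(V|_M)(0)=-\tfrac i4\big(c(\mu+1)-c(\mu-1)\big)|S|^2=-\tfrac{i\pi^2}{24}\mu(\mu^2-5)|S|^2\neq0 .
\]
For $\mu=0$, the second formula and an integration by parts give
\[
 \sum\pa_{z^\alpha}\pa_{\bar z^\alpha}(V|_M)(0)=\tfrac14(1-n)c(1)|S|^2\neq0 .\qedhere
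\]
\end{proof}

\begin{remark}
Normalize the CR GJMS operator with $k=n-1$ so that its leading part is $\Delta_b^{n-1}$. Its Green kernel logarithmic singularity is then $\alpha_n|S|^2|\theta\wedge d\theta^n|$, where the constant left undetermined in~\cite[\S8]{Po1} is
\[
 \alpha_n=\frac{2(2\pi^2-15)}{45\,(4\pi)^{n+1}\,n!\,(n-2)!}.
\]
\end{remark}

\subsection{The operators of arbitrary order}
For larger $w$ we do not compute $u_w$ completely. Instead we isolate the highest power of $t$ in its expansion as $t\to+\infty$.

By Proposition~\ref{prop:cont}, near $\zeta_0=0$ and for $z_0>0$, the coefficients of $\chi_e$ are polynomials in $\log\zeta_0$ whose coefficients are meromorphic, with poles along $\zeta_0=0$. Such a representation is unique. Let $\cN$ denote differentiation with respect to the indeterminate $\log\zeta_0$. It commutes with $\pa_s$, $\square$ and the $R_e$.

\begin{lemma}\label{lem:top}
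The polynomial $X_j=\cN^j\chi_{2j}$ does not involve $\Omega,\bar\Omega$. If $j$ is even and $S\neq0$, its constant term is not identically zero.
\end{lemma}
\begin{proof}
Let $f$ be a polynomial with coefficients as above such that $(\pa_s+4\square)f=0$. Then $\pa_s^mf=(-4\square)^mf=0$ for large $m$. So $f$ is a polynomial in $s$, and $\cN f=0$. Applying this to~\eqref{eq:evol} shows by induction on $j$ that $\cN^{j+1}\chi_e=0$ for $e\leq2j+1$. It follows that
\begin{equation}\label{eq:top}
 (\pa_s+4\square)\,\cN^{j-1}\chi_{2j}=R_2X_{j-1}.
\end{equation}

The operator $\hat R=e^{4s\Lambda}R_2e^{-4s\Lambda}$ acts on polynomials in $Z,\bar Z$ and is rational in $s$. Let $B$ be its residue at $s=\eta$. We claim that $X_j=e^{-4s\Lambda}B^j1$. This is clear for $j=0$. If it holds for $j-1$, then $e^{-4s\Lambda}\big(\int\hat R\,ds\big)B^{j-1}1$ solves the same equation~\eqref{eq:top} as $\cN^{j-1}\chi_{2j}$. The difference of the two solutions is annihilated by $\cN$, and $\cN\int\hat R\,ds=B$. This proves the claim, and with it the first assertion.

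To compute $B$, introduce the vectors of operators
\[
 \mathsf a^\alpha=Z^\alpha-4\eta\,\pa_{\bar\alpha},\qquad \mathsf b^\beta=\bar Z^\beta+4\eta\,\pa_\beta .
\]
Since $S$ is trace-free, the order of the factors does not matter in the contractions below. We can rewrite~\eqref{eq:R2} as
\begin{multline*}
 R_2=\tfrac1{16}\sum S_{\alpha\bar\beta\gamma\bar\delta}
 \Big(\frac{(Z^\alpha-4z_0\pa_{\bar\alpha})(Z^\gamma-4z_0\pa_{\bar\gamma})}{z_0^2}-16\pa_{\bar\alpha}\pa_{\bar\gamma}\Big)\\
 \times\Big(\frac{(\bar Z^\beta-4\zeta_0\pa_\beta)(\bar Z^\delta-4\zeta_0\pa_\delta)}{\zeta_0^2}-16\pa_\beta\pa_\delta\Big).
\end{multline*}
Conjugation by $e^{4s\Lambda}$ turns $Z^\alpha-4z_0\pa_{\bar\alpha}$ into $\mathsf a^\alpha$ and $\bar Z^\beta-4\zeta_0\pa_\beta$ into $\mathsf b^\beta$, and these do not depend on $s$. So only the term containing $\kappa^2$ has a residue. As the residue of $\kappa^2$ at $s=\eta$ is $-1/(4\eta^3)$, we get
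\[
 B=-\frac{\hat A}{16\eta^3},\qquad \hat A=\tfrac14\sum S_{\alpha\bar\beta\gamma\bar\delta}\,\mathsf a^\alpha\mathsf a^\gamma\mathsf b^\beta\mathsf b^\delta .
\]
Therefore $(-16\eta^3)^jX_j|_{Z=0}=e^{-4s\Lambda}\hat A^j1|_{Z=0}$ is a polynomial in $(s,\eta)$. At $\eta=0$ the operator $\hat A$ is multiplication by $A$, so this polynomial takes the value
\[
 \frac{(4s)^{2j}}{(2j)!}\Lambda^{2j}(A^j)=\frac{(4s)^{2j}}{\pi^n}\int_{\C^n}A(z)^je^{-|z|^2}dz .
\]
Since $A$ is real, the integral is positive when $j$ is even and $S\neq0$.
\end{proof}

\begin{theorem}\label{thm:rigid2}
Let $n\geq2$ and $1\leq k\leq n$. Suppose that the Chern-Moser tensor does not vanish at $y$. Then, for all $\mu=b-a$ outside a discrete subset of $\C$, the logarithmic series at $y$ of the Green kernel of $P_{a,b}$ is nonzero. If $n+1-k$ is even, then $\gamma_{P_{a,b}}(y)\neq0$ for all $\mu$ outside such a set.

In particular, $M$ is spherical if and only if none of the operators $P_{a,b}$ with $a+b=k-n-1$ and $a,b\notin\N_0$ has a logarithmic term in its Green kernel.
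\end{theorem}
\begin{proof}
If $w$ is even, set $f(t)=u_w(t,y)$. Then $f\not\equiv0$ by Lemma~\ref{lem:top} with $j=w$.

If $w$ is odd, let $f(t)$ be the value of $\pa_u(v|_M)$ at the origin. It is the restriction to $z_0\zeta_0=1$ of the homogeneous function
\[
 \big(i(z_0\pa_\Omega-\zeta_0\pa_{\bar\Omega})U_w-\tfrac i2\eta\,U_{w+1}\big)\big|_{Z=\Omega=0}.
\]
In this expression we may replace both $U_w$ and $U_{w+1}$ by $\chi_{2w+2}$. By Lemma~\ref{lem:top}, $\cN^{w+1}$ annihilates the first term and does not annihilate the second. So again $f\not\equiv0$.

In both cases $f\in\cA_{-w}$. By the injectivity of the Fourier transform, the meromorphic function $\int e^{\mu t}f(t)\,dt$ is not identically zero, so its zeros are discrete. By Theorem~\ref{thm:CR} it is a nonzero multiple of a coefficient of the logarithmic series, namely the constant term when $w$ is even. The converse statement for spherical manifolds was noted at the beginning of this section.
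\end{proof}

\begin{remark}
The exceptional set in Theorem~\ref{thm:rigid2} depends on $M$ and $y$. For $k\geq n-1$ the proof of Theorem~\ref{thm:rigid1} shows that it can be taken to contain no allowed integer. For $k\leq n-2$ we have not shown this. In particular, we leave open whether the Green kernel of the CR Yamabe operator alone detects sphericity in dimensions other than $5$.
\end{remark}

\end{document}
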